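\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainresult}{Main Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}^\star}
\newcommand{\Sl}{\mathcal{S}^\star}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{Dist}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
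\newcommand{\Cycle}{\textnormal{\textsc{Cycle}}}

\title{Computational Guarantees for a Restarted Primal-Dual Method\\ for LP in Constant Average Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order methods for linear optimization (LP) run on hardware that strongly favors short floating-point formats, but their linear convergence guarantees assume exact arithmetic. Xiong and Freund showed that restarted PDHG needs $O(\N\log(1/\eps))$ exact iterations, where $\N$ is built from LP sharpness and limiting error ratios. The classical theory of iterative refinement suggests that every iteration should then carry at least $\log_2\N$ bits. We show that this is unnecessary. We give a restarted primal-dual method with the same iteration bound in the standard floating-point model, in which the average number of bits per operation depends on neither $\N$ nor $\eps$. For matrices with boundedly many nonzeros in each row and column, that average is a constant. Apart from one residual evaluation per restart, only an $O(p^22^{-p})$ fraction of the operations use more than $p$ bits, for all $p$ simultaneously. For any one prescribed $p$ the fraction is $O(2^{-p})$, and we prove a matching lower bound for deterministic methods that access the matrix through inexact products. The guarantees cover all rounding errors, including those in the iterates and the bounds. They rest on a recursive extragradient scheme whose losses over all levels of precision add up to a constant factor.
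\end{abstract}

\section{Introduction, Motivations, and Main Results}\label{sec:intro}

This paper concerns the arithmetic needed to solve very large linear optimization problems. Solvers based on the restarted primal-dual hybrid gradient method (rPDHG) \cite{pdlp,ahll} replace matrix factorizations by matrix-vector products, which has made LP a natural application for GPUs \cite{cupdlp}. On such hardware the cost of an iteration depends heavily on the length of the numbers, since shorter numbers are cheaper to move and to multiply \cite{hm}. The cost of solving an instance therefore depends on how many iterations are needed and on how accurate each must be. The first question has been studied closely. We address the second.

We consider the primal-dual pair
\begin{equation}\label{eq:lp}
\min_x\{c^\top x: Ax=b,\ x\ge0\},\qquad \max_{y,s}\{b^\top y: A^\top y+s=c,\ s\ge 0\},
\end{equation}
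with $A\in\R^{m\times n}$. As in Xiong and Freund \cite{xf}, we assume that both problems have optimal as well as non-optimal feasible solutions, and that $Ac=0$. Let $V_p=\{x:Ax=b\}$ and $V_d=c+\operatorname{Im}(A^\top)$, let $\X$ and $\Sl$ be the sets of optimal $x$ and $s$, and let $q$ be the least-norm point of $V_p$. The \emph{limiting error ratio} and the \emph{LP sharpness} of the primal problem are
\[
\theta_p^\star=\lim_{\delta\downarrow0}\ \sup_{x\in V_p,\ \dist(x,\X)\le\delta}\frac{\dist(x,V_p\cap\R^n_+)}{\dist(x,\R^n_+)},
\qquad
\mu_p=\inf_{x\in (V_p\cap\R^n_+)\setminus\X}\frac{\dist(x,V_p\cap H_p^\star)}{\dist(x,\X)},
\]
where $0/0=1$ and $H_p^\star$ is the optimal objective hyperplane. The dual measures $\theta_d^\star$ and $\mu_d$ are defined in the same way on $V_d$. With $\kappa$ the ratio of the extreme positive singular values of $A$, put
\begin{equation}\label{eq:N}
\N=8.5\,\kappa\left(\frac1{\mu_p}+\frac1{\mu_d}\right)\left(\theta_p^\star+\theta_d^\star+\frac{\dist(0,\X)}{\|q\|}+\frac{\dist(c,\Sl)}{\|c\|}\right).
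\end{equation}
The main theorem of \cite{xf} says that rPDHG converges linearly, gaining a digit of accuracy every $O(\N)$ iterations.

\subsection{Motivating issues}

That theorem assumes exact arithmetic, and the assumption matters. A product computed with $p$-bit numbers does not distinguish $A$ from a matrix at distance $2^{-p}\|A\|$. When $\N$ is much larger than $2^p$, such a perturbation can change the solution completely.

The standard remedy is iterative refinement \cite{higham,gsw}, which evaluates residuals accurately and computes corrections in a short format. It removes the dependence of the working precision on the target accuracy $\eps$. It does not remove the dependence on conditioning, because the short format must resolve the correction problem. Even for linear equations, the usual requirement is that the condition number be less than about $2^p$ \cite{hm,ys}. Thus the instances that take the most iterations are the ones for which short formats appear to be unavailable.

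A further possibility is to nest several solvers, each in a shorter format than the one that calls it \cite{baboulin,si}. If each solver must reach a fixed relative accuracy on its subproblem, however, then each level costs a constant factor in the analysis, and these factors multiply. Going from $\log_2\N$ bits down to a constant number of bits takes an unbounded number of levels.

We therefore ask: can the bound $O(\N\log(1/\eps))$ be retained when nearly all the arithmetic has a precision that does not depend on $\N$? If so, how many accurate operations are needed?

\subsection{New computational guarantees in floating-point arithmetic}

We count work in \emph{passes}. A pass consists of at most two products with $A$, two with $A^\top$, and a bounded number of vector operations. Let $\Delta$ be the largest number of nonzeros in a row or column of $A$, and put
\begin{equation}\label{eq:omega}
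\omega=4(\Delta+1)^{3/2}.
\end{equation}
This factor accounts for the accumulation of errors within one product. Distances to the optimal set are measured in the step-size-weighted Euclidean norm of Section~\ref{sec:scaled}.

\begin{mainresult}[Informal version of Theorem~\ref{thm:main}]\label{mr:1}
There is a restarted primal-dual method that, in floating-point arithmetic, reduces the distance to the optimal set by a factor $\eps$ in $O(\N\log(1/\eps))$ passes. For every $p\ge1$, the number of passes that use more than $p$ bits is
\begin{equation}\label{eq:profile}
O\big((1+\omega\,p^2\,2^{-p}\N)\log(1/\eps)\big).
\end{equation}
The factor $p^2$ can be removed for any one value of $p$ chosen in advance.
\end{mainresult}

The second result shows that the accurate passes cannot be made rarer. Say that a product has \emph{accuracy $\eta$} if it returns $Av$ or $A^\top v$ with error at most $\eta\|A\|\|v\|$. In these terms, Main Result~\ref{mr:1} needs $O((1+\eta\N)\log(1/\eps))$ products of accuracy finer than a prescribed $\eta$.

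\begin{mainresult}[Informal version of Theorem~\ref{thm:lower}]\label{mr:2}
Suppose that products of accuracy $\eta$ are free, and that $\eta\N$ and $1/\eps$ exceed an absolute constant. Then every deterministic method that accesses $A$ through products needs $\Omega(\eta\N\log(1/\eps))$ more accurate products in the worst case.
\end{mainresult}

\subsection{Remarks on the main results}

\paragraph{Conditioning does not determine the working precision.}
Suppose a machine has one short format with unit roundoff $u$, and a longer format that may be emulated in software. Apart from one residual per restart, the long format is needed in an $O(\omega u)$ fraction of the passes, however ill-conditioned the instance is.

\paragraph{Bit cost.}
Summing \eqref{eq:profile} over $p$ shows that the average operation within a restart uses $O(\log\omega)$ bits. For bounded $\Delta$, the leading term of the bit cost is $O((\nnz(A)+m+n)\,\N\log(1/\eps))$, the same as the number of \emph{exact real operations} in the bound for rPDHG. See Corollary~\ref{cor:cost}.

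\paragraph{Other approximate products.}
The proof uses only the size of the error in each product. If accuracy $\eta$ costs $O(\eta^{-\vartheta})$ for some $\vartheta<1$, for example through low-rank compression, then the average pass costs a constant multiple of the cheapest one. Using accuracy $1/\N$ throughout would cost a factor $\N^{\vartheta}$ more.

\paragraph{How the loss per level is avoided.}
Our subproblems are never solved to a fixed relative accuracy. Level $j$ of the method returns a point satisfying an inequality of the kind that $2^j$ exact first-order iterations would give. Two calls to level $j-1$, joined by one extragradient step, give the inequality for level $j$. Shortening that step by a fraction of order $\gamma_j$ creates enough slack to absorb errors of order $2^{-j}\gamma_j$. The total loss is governed by $\sum_j\gamma_j$, which we keep bounded.

\paragraph{Scope.}
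We do not improve the dependence of the number of iterations on $\N$. The method uses the same operations as PDHG but is a different iteration. The constants are explicit and far from optimized, and we report no experiments. As is customary, we disregard overflow, underflow and the cost of exponents. The lower bound concerns the normwise oracle above, and does not cover methods that inspect the entries of $A$. We do not know whether the factor $p^2$ can be removed for all $p$ at once.

\subsection{Related works}

Linear convergence of restarted primal-dual methods for LP was established through sharpness in \cite{ahll}, and our outer loop follows that argument. Later bounds use the measures above \cite{xf}, level-set geometry \cite{xf2}, total unimodularity \cite{hinder}, or, for a different method, circuit imbalances \cite{chtv}. These works count exact operations. Iterative refinement for LP is due to Gleixner, Steffy and Wolter \cite{gsw,gs}. It assumes an oracle that solves each correction LP to a fixed accuracy, whereas we study the precision needed inside the solver.

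For linear equations there is a large mixed-precision literature \cite{hm}. Carson and Higham \cite{ch} relax the conditioning requirement on a low-precision factorization by running the inner iteration more accurately. Kie\l basi\'nski \cite{kiel} used a binary recursion over precisions, with a lowest precision that depends on the condition number. Nested Krylov solvers with decreasing precisions perform well in experiments \cite{baboulin,si}. Vasin et al.\ \cite{vasin} study errors proportional to the norm of the gradient, which is a different model from that of a floating-point product.

The closest work in technique is \emph{sliding}, which evaluates a term with a small Lipschitz constant less often than the other terms \cite{lo,kovalev}. Applied to a rounded matrix and its remainder, sliding already suggests the two-format trade-off, provided that all arithmetic on the vectors is exact. Recursive versions with several terms appear in \cite{bk,ng}, and a multi-timescale version of PDHG in \cite{zj}. Our joining step is the extragradient step \cite{korp}, in the inexact proximal form of \cite{ss,nem04}. What is new here is a recursion with bounded total overhead over arbitrarily many levels, in which every operation is subject to rounding. The lower bound adapts the resisting-oracle method for linear equations \cite{nem92}.

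\subsection{Notation}

All vector norms are Euclidean and all matrix norms are spectral. Maxima, absolute values and inequalities of vectors are componentwise. We write $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$. The extreme positive singular values of $A$ are $\lambda_{\max}$ and $\lambda_{\min}$. Unless stated otherwise, $O(\cdot)$ hides absolute constants.

\subsection{Organization}

Section~\ref{sec:prelim} gives the error bound and the model of arithmetic. Section~\ref{sec:upper} presents the method and proves its guarantees. Section~\ref{sec:lower} proves the lower bound. Appendix~\ref{app} contains the proofs for Section~\ref{sec:prelim}.

\section{Preliminaries for LP and Floating-Point Arithmetic}\label{sec:prelim}

\subsection{A scaled formulation and its error bound}\label{sec:scaled}

Given $\tau,\sigma>0$ with $\tau\sigma\lambda_{\max}^2\le1/4$, use the variable $z=(x/\sqrt\tau,\,y/\sqrt\sigma)$ in $\Z=\R^n_+\times\R^m$, and define
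\[
K=\sqrt{\tau\sigma}\begin{pmatrix}0&-A^\top\\A&0\end{pmatrix},\qquad
h=\begin{pmatrix}\sqrt\tau\,c\\-\sqrt\sigma\,b\end{pmatrix},\qquad
F(z)=h+Kz=\begin{pmatrix}\sqrt\tau\,(c-A^\top y)\\ \sqrt\sigma\,(Ax-b)\end{pmatrix}.
\]
Then $K$ is skew-symmetric, $\|K\|\le1$, and $\ip{F(z)}{z}=c^\top x-b^\top y$ is the duality gap. Let $\Z^\star$ be the set of scaled optimal pairs. Put $R=\dist(0,\Z^\star)$, which is positive because our assumptions imply $b\ne0$. The optimality conditions and skew-symmetry give
\begin{equation}\label{eq:minty}
\ip{F(z)}{z-z^\star}=\ip{F(z^\star)}{z-z^\star}\ge0\qquad(z\in\Z,\ z^\star\in\Z^\star).
\end{equation}
The constraint violations are collected in $V(z)=\big(\sqrt\tau\,(c-A^\top y)^-,\ \sqrt\sigma\,(b-Ax)\big)$. We use the geometry of the LP only through a number $\Lambda\ge1$ such that
\begin{equation}\label{eq:eb}
\dist(z,\Z^\star)\le\Lambda\left(\|V(z)\|+\frac{\ip{F(z)}{z}^+}{R}\right)\qquad\text{for all }z\in\Z.
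\end{equation}
Such a number exists for every solvable LP with $R>0$, by Hoffman's theorem. The error bound of \cite{xf} supplies the following value.

\begin{lemma}\label{lem:eb}
Let $\bar\tau=\|q\|/(2\kappa\|c\|)$ and $\bar\sigma=\|c\|/(2\|q\|\lambda_{\max}\lambda_{\min})$ be the step-sizes of \cite{xf}. If $\sqrt\tau$ and $\sqrt\sigma$ are obtained by rounding $\sqrt{\bar\tau}$ and $\sqrt{\bar\sigma}$ down to powers of two, then \eqref{eq:eb} holds with $\Lambda=6\N$.
\end{lemma}

Scaling by powers of two causes no rounding error.

\subsection{The model of arithmetic}\label{sec:fp}

A binary format with $p$-bit significands has unit roundoff $u=2^{1-p}$. Each arithmetic operation, and each conversion to the format, returns the exact result times $1+\theta$ with $|\theta|\le u$. Maxima and multiplications by powers of two are exact. An operation may be \emph{rounded down}, as in the IEEE standard, in which case its result is also no larger than the exact one. The errors are otherwise arbitrary. The entries of $A,b,c$ are floating-point numbers with at most $L_0$ bits. Lower bounds may have entries $-\infty$, which remain $-\infty$.

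A format has \emph{accuracy $\eta$} if $\omega u\le\eta$. The next definition describes the errors that such a format makes.

\begin{definition}\label{def:eval}
A vector $f$ is an \emph{$\eta$-evaluation} of $g+Kw$ if
\[
g+Kw=Df+e,\qquad D\text{ diagonal},\quad\|D-I\|\le\eta,\quad\|e\|\le\eta\|w\|.
\]
For $\ell\le0$, a vector $\ell'$ is an \emph{$\eta$-relaxation} of $\ell$ if $(1+\eta)\ell\le\ell'\le\ell$.
\end{definition}

\begin{fact}\label{fact:fp}
Let $\|K\|\le1$, with at most $\Delta$ nonzeros in each row and column of $K$. Suppose all formats involved have accuracy $\eta\le1/100$.
\begin{enumerate}
\item Round the entries of $K$, multiply by $w$ and add $g$. The result is an $\eta$-evaluation of $g+Kw$, and remains one after two further roundings of each component.
\item Rounding a vector $\ell\le0$ down, once or twice, gives an $\eta$-relaxation of $\ell$.
\item If $(a+a'+a'')/2$ is computed with additions rounded down, the result is no larger than the exact value and is within $\eta(\|a\|+\|a'\|+\|a''\|)$ of it.
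\end{enumerate}
\end{fact}

It is essential that the error on $g$ is componentwise. The reduced costs of nonbasic variables do not tend to zero, so an error of norm $\eta\|g\|$ in an arbitrary direction would prevent convergence.

\section{Computational Guarantees for the Restarted Multilevel Method}\label{sec:upper}

A correction $w$ to a point $z$ must satisfy $w\ge\ell$, where $\ell\le0$ equals $-z$ on the primal components and $-\infty$ on the dual ones. Its residual is $g+Kw$, with $g=F(z)$. Algorithm~\ref{alg:cycle} computes such a correction. Its parameters are positive numbers $\alpha_j$ with
\begin{equation}\label{eq:alpha}
\alpha_0\le1,\qquad \alpha_j\le\tfrac35\,\alpha_{j-1},
\end{equation}
from which we define
\begin{equation}\label{eq:beta}
\beta_0=2,\qquad\beta_j=\tfrac12\beta_{j-1}+\alpha_{j-1},\qquad\eta_j=2^{-12}\alpha_j.
\end{equation}
By induction, $\beta_j\le2$. \emph{Format $j$} is the shortest format of accuracy $\eta_j$, and may always be replaced by a longer one provided that the lengths are nondecreasing in $j$. In the algorithm, $[\,\cdot\,]$ denotes conversion to format $j-1$, and the subscript $\downarrow$ means that the operations are rounded down.

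\begin{algorithm}[ht]
\caption{$\Cycle_j(g,\ell)$, carried out in format $j$}\label{alg:cycle}
\lIf{$j=0$}{\Return $\max\{\ell,-g/4\}$}
$w^1\gets\Cycle_{j-1}\big([g],\,[\ell]_\downarrow\big)$\;
$w^c\gets\max\big\{\ell,\ -(g+Kw^1)/(2\alpha_{j-1}+2\beta_{j-1})\big\}$\;
$w^2\gets\Cycle_{j-1}\big([g+Kw^c],\,[\ell-w^c]_\downarrow\big)$\;
\Return $\max\big\{\ell,\ ((w^1+w^c+w^2)/2)_\downarrow\big\}$\;
\end{algorithm}

Line 3 takes an extragradient step to a new center $w^c$. Line 5 averages the two candidates $w^1$ and $w^c+w^2$. Each call, excluding its recursive calls, is one pass. Thus $\Cycle_J$ makes $2^{J-j}$ passes at level $j$.

Algorithm~\ref{alg:outer} adds restarts. Given $\Lambda$, a tolerance $\eps\in(0,1/2]$ and an integer $j_0\ge0$, it uses
\begin{equation}\label{eq:gamma}
J=18+\lceil\log_2\Lambda\rceil,\qquad
\gamma_j=\frac13\left(\frac1{(j+1)^2}+\Big(\frac56\Big)^{|j-j_0|}+\Big(\frac56\Big)^{|j-J|}\right),\qquad\alpha_j=2^{-j}\gamma_j.
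\end{equation}
The index $j_0$ is the level at which the use of precision is to be optimal. We have $\gamma_j\le1$ and $\gamma_j\le\frac65\gamma_{j-1}$, so \eqref{eq:alpha} holds. Also $\sum_j\gamma_j\le(2+11+11)/3=8$, and hence
\begin{equation}\label{eq:top}
2^J\beta_J=2+2\sum_{j<J}\gamma_j\le18,\qquad \tfrac13\le2^J\alpha_J\le1.
\end{equation}
The \emph{outer format} has accuracy $\eps\eta_J$ and is at least as long as the data and as format $J$.

\begin{algorithm}[ht]
\caption{Restarted multilevel method, carried out in the outer format}\label{alg:outer}
$z^0\gets0$\;
\For{$k=0,1,\dots,\lceil\log_2(1/\eps)\rceil-1$}{
compute $h+Kz^k$ and convert it to format $J$, giving $g'$\;
round the lower bound $\ell$ for corrections to $z^k$ down to format $J$, giving $\ell'$\;
$z^{k+1}\gets z^k+\Cycle_J(g',\ell')$, with negative primal components set to zero\;
}
\Return the last iterate\;
\end{algorithm}

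\subsection{Computational guarantees}

For $\eta\in(0,1]$, let $T(\eta)$ be the number of outer passes plus the number of passes at levels $j$ with $\eta_j<\eta$. All other passes can be carried out at accuracy $\eta$.

\begin{theorem}\label{thm:main}
Suppose \eqref{eq:eb} holds. For all rounding errors allowed in Section~\ref{sec:fp}, Algorithm~\ref{alg:outer} returns $z\in\Z$ with $\dist(z,\Z^\star)\le\eps\dist(0,\Z^\star)$, after $O(\Lambda\log(1/\eps))$ passes. For every $\eta\in(0,1]$,
\begin{equation}\label{eq:all}
T(\eta)=O\big((1+\Lambda\,\eta\log^2(4/\eta))\log(1/\eps)\big).
\end{equation}
If $\eta$ is prescribed and $j_0=\max\{0,\lfloor\log_2(2^{-12}/(3\eta))\rfloor\}$, then in addition
\begin{equation}\label{eq:one}
T(\eta)=O\big((1+\Lambda\eta)\log(1/\eps)\big).
\end{equation}
\end{theorem}

Main Result~\ref{mr:1} follows by taking $\Lambda=6\N$ and $\eta=\omega2^{1-p}$. If this $\eta$ exceeds one, it follows from the total number of passes. To reduce the unweighted error $\max\{\dist(x,\X),\dist(s,\Sl)\}$ used in \cite{xf} by a factor $\eps$, it suffices to divide the tolerance by $O(\kappa\max\{\|c\|/\|q\|,\|q\|/\|c\|\})$. The same factor appears inside the logarithm in \cite{xf}.

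\begin{corollary}\label{cor:cost}
\begin{enumerate}
\item If an operation on $p$-bit numbers costs $O(p^2)$, then Algorithm~\ref{alg:outer} costs
\[
O\Big((\nnz(A)+m+n)\,\big[\Lambda\log^2\omega+(L_0+\log(\omega\Lambda/\eps))^2\big]\log(1/\eps)\Big).
\]
\item The products at level $j$ may be computed by any routine that returns $Kw$ with error at most $\eta_j\|w\|$. If a pass at accuracy $\eta$ then costs at most $W\eta^{-\vartheta}$, where $0\le\vartheta<1$, the calls to $\Cycle_J$ cost $O(W\Lambda\log(1/\eps))$ in total, with a constant depending only on $\vartheta$.
\end{enumerate}
\end{corollary}

\subsection{Two lemmas, the proof of Theorem~\ref{thm:main}, and extensions}

The analysis tracks one inequality. Put $\Gamma_g(w,v)=\ip{g+Kw}{w-v}$.

\begin{definition}
A point $w\ge\ell$ is \emph{$(\alpha,\beta)$-certified} for $(g,\ell)$ if
\[
\Gamma_g(w,v)\le\beta\|v\|^2-\alpha\|w\|^2\qquad\text{for all }v\ge\ell.
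\]
\end{definition}

A small $\beta$ measures progress, and the term $-\alpha\|w\|^2$ is a reserve that pays for rounding. The next two lemmas need only that $\|K\|\le1$ and that $K$ is \emph{monotone}, meaning $\ip{Kw}{w}\ge0$ for all $w$. The first transfers a certificate from rounded data to exact data. Its error term involves neither $g$ nor $\ell$.

\begin{lemma}\label{lem:transfer}
Let $0\le\alpha\le1$, $0\le\beta\le2$ and $\eta\le1/100$. Let $\ell'$ be an $\eta$-relaxation of $\ell\le0$, and let $g=Dg'+e$ with $D$ diagonal and $\|D-I\|\le\eta$. Suppose $w'$ is $(\alpha,\beta)$-certified for $(g',\ell')$, and put $w=\max\{\ell,w'\}$. Then $\|w-w'\|\le\eta\|w\|$, and for all $v\ge\ell$,
\[
\Gamma_g(w,v)\le\beta\|v\|^2-\alpha\|w\|^2+35\eta\max\{\|w\|,\|v\|\}^2+\|e\|\,\|w-v\|.
\]
\end{lemma}

\begin{lemma}\label{lem:cycle}
Assume \eqref{eq:alpha} and \eqref{eq:beta}. For every $j$ and all $g$ and $\ell\le0$ in format $j$, the computed output of $\Cycle_j(g,\ell)$ is $(\alpha_j,\beta_j)$-certified for $(g,\ell)$.
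\end{lemma}

The certificate in Lemma~\ref{lem:cycle} refers to the exact matrix $K$, although the recursion only uses rounded copies of it. Both lemmas are proved in Section~\ref{sec:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta_k=2^{-k}R$. We show by induction that
\begin{equation}\label{eq:ind}
\dist(z^k,\Z^\star)\le\delta_k,\qquad\|z^k\|\le22(R-\delta_k).
\end{equation}
This holds for $k=0$. Consider iteration $k$, and write $z=z^k$ and $\delta=\delta_k$, so that $\eps R\le\delta\le R$.

The product $Kz$ is computed in the outer format, so $F(z)=Dg'+e$ with $\|D-I\|\le\eta_J$ and $\|e\|\le\eps\eta_J\|z\|$. In particular $2^J\|e\|\le22\cdot2^{-12}\eps R\le\delta$. Let $w'$ be the output of $\Cycle_J$, and put $w=\max\{\ell,w'\}$ and $\bar z=z+w\in\Z$. Apply Lemmas~\ref{lem:cycle} and~\ref{lem:transfer} with $v=\zeta-z$. Using \eqref{eq:top} and $35\eta_J\le\alpha_J/100$, we obtain
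\begin{equation}\label{eq:key}
2^J\ip{F(\bar z)}{\bar z-\zeta}\le19\|\zeta-z\|^2-0.33\|w\|^2+\delta\|\bar z-\zeta\|\qquad\text{for all }\zeta\in\Z.
\end{equation}

First let $\zeta$ be the point of $\Z^\star$ nearest to $z$. By \eqref{eq:minty}, $0.33\|w\|^2\le20\delta^2+\delta\|w\|$, and therefore $\|w\|\le10\delta$ and $\|\bar z\|\le22R$. It follows from \eqref{eq:key} that
\[
\ip{F(\bar z)}{\bar z-\zeta}\le2300\cdot2^{-J}\delta^2\qquad\text{whenever }\zeta\in\Z,\ \|\zeta-\bar z\|\le\delta.
\]
If $V(\bar z)\neq0$, the choice $\zeta=\bar z+\delta V(\bar z)/\|V(\bar z)\|$ gives $\|V(\bar z)\|\le2300\cdot2^{-J}\delta$, since $\ip{F}{V}=-\|V\|^2$. The choice $\zeta=(1-\delta/(22R))\bar z$ gives $\ip{F(\bar z)}{\bar z}/R\le22\cdot2300\cdot2^{-J}\delta$. By \eqref{eq:eb} and the definition of $J$,
\[
\dist(\bar z,\Z^\star)\le52900\cdot2^{-J}\Lambda\,\delta\le\delta/4.
\]
Rounding preserves signs, so $\|z^{k+1}-\bar z\|\le\eps\eta_J\|\bar z\|\le\delta/4$. Hence $\dist(z^{k+1},\Z^\star)\le\delta/2$ and $\|z^{k+1}\|\le\|z\|+11\delta$. This proves \eqref{eq:ind}, and with it the accuracy claim.

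Each restart makes $2^{J+1}=O(\Lambda)$ passes, of which fewer than $2^{J-i}$ are at levels above $i$. If $\eta>2^{-12}/3$, then \eqref{eq:all} and \eqref{eq:one} follow from the total count. Otherwise $\eta\le\eta_0$, and we let $i$ be the largest index with $\eta_i\ge\eta$. Then $i\le\log_2(1/\eta)$, and
\[
\eta>\eta_{i+1}\ge\frac{2^{-13-i}}{3(i+2)^2}.
\]
So $2^{-i}=O(\eta\log^2(4/\eta))$, which gives \eqref{eq:all}. With the prescribed $j_0$ we have $\eta_{j_0}\ge2^{-12-j_0}/3\ge\eta$. Thus $2^{-i}\le2^{-j_0}=O(\eta)$, which gives \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
Since $\eta_j\ge2^{-12-j}/(3(j+1)^2)$, format $j$ has $O(j+\log\omega)$ bits, and the outer format has $O(L_0+\log(\omega\Lambda/\eps))$ bits. The first claim follows from $\sum_j2^{J-j}(j+\log\omega)^2=O(2^J\log^2\omega)$. For the second, the analysis uses the products only through the bound on $e$ in Definition~\ref{def:eval}, and $\sum_j2^{-j}(2^j(j+1)^2)^\vartheta$ converges.
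\end{proof}

\begin{remark}[Unknown condition measures]
Run Algorithm~\ref{alg:outer} from the origin with the guesses $\Lambda=1,2,4,\dots$, until the output passes a termination test that is implied by $\dist(z,\Z^\star)\le\eps R$. The terms proportional to $\Lambda$ form a geometric series, so they grow by a constant factor. The number of outer passes grows by a factor $O(\log(2\Lambda))$.
\end{remark}

\begin{remark}[Storage]
Each level holds a bounded number of vectors. Truncation is a valid rounding, so the matrix is stored once and level $j$ reads only its leading bits. The trailing bits, and the vectors of the higher levels, are accessed geometrically less often.
\end{remark}

\subsection{Proofs of Lemmas~\ref{lem:transfer} and~\ref{lem:cycle}}\label{sec:lemmas}

A direct estimate of the rounding errors would produce terms proportional to $\|g\|$, which can be arbitrarily large compared with the correction. Both proofs avoid these terms by moving the comparison point $v$ so that the part of $\Gamma_g$ that involves $g$ is matched exactly.

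\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
If $w_i\ne w_i'$, then $\ell_i'\le w_i'<\ell_i=w_i$, so $|w_i-w_i'|\le\eta|w_i|$. This proves the first claim.

Let $\bar D=D/(1+\eta)$, whose diagonal entries lie in $[1-2\eta,1]$, and put $v'=w'+\bar D(v-w)$. We check that $v'\ge\ell'$. If $v_i\ge w_i$, then $v_i'\ge w_i'\ge\ell_i'$. If $v_i<w_i$, then $w_i>\ell_i$, so $w_i'=w_i$ and $v_i'\ge v_i\ge\ell_i'$.

Define $Q(w,v)=\beta\|v\|^2-\alpha\|w\|^2-\ip{Kw}{w-v}$. Since $w'-v'=\bar D(w-v)$, the certificate for $w'$ gives
\begin{equation}\label{eq:match}
\ip{Dg'}{w-v}=(1+\eta)\ip{g'}{w'-v'}\le(1+\eta)\,Q(w',v').
\end{equation}
Let $S=\max\{\|w\|,\|v\|\}$. Then
\[
\|w'-w\|\le\eta S,\quad\|v'-v\|\le5\eta S,\quad\|w'-v'\|\le2S,\quad\|(w'-v')-(w-v)\|\le4\eta S.
\]
The three terms of $Q$ therefore change by at most $20.5\eta S^2$, $2.01\eta S^2$ and $6\eta S^2$. As $Q(w,v)\le4S^2$, the right side of \eqref{eq:match} is at most $Q(w,v)+35\eta S^2$. Adding $\ip{e+Kw}{w-v}$ to both sides completes the proof.
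\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
We use the following property of projections. If $\rho>0$, $a=\max\{\ell,-f/(2\rho)\}$ and $v\ge\ell$, then
\begin{equation}\label{eq:proj}
f_i(a_i-v_i)\le2\rho\,a_i(v_i-a_i)\qquad\text{for each }i.
\end{equation}
Also $2\ip{a}{v-a}=\|v\|^2-\|v-a\|^2-\|a\|^2$. For $j=0$, summing \eqref{eq:proj} with $\rho=2$ shows that the output $w$ satisfies
\[
\Gamma_g(w,v)\le2\big(\|v\|^2-\|v-w\|^2-\|w\|^2\big)+\|w\|\|v-w\|\le2\|v\|^2-\|w\|^2.
\]

Now let $j\ge1$, and assume the lemma for $j-1$. Write $\alpha,\beta,\eta$ for $\alpha_{j-1},\beta_{j-1},\eta_{j-1}$, and put $\rho=\alpha+\beta\le3$. Formats $j$ and $j-1$ both have accuracy $\eta$, so Fact~\ref{fact:fp} applies. For the analysis, define
\[
\hat w^1=\max\{\ell,w^1\},\qquad\hat w^2=\max\{\ell-w^c,w^2\},\qquad\hat w=\tfrac12(\hat w^1+w^c+\hat w^2)\ge\ell,
\]
and
\[
\Sigma=\|\hat w^1\|^2+\|w^c\|^2+\|\hat w^2\|^2,\qquad S_0=\max\{\|\hat w^1\|,\|w^c\|,\|\hat w^2\|\}.
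\]
Fix $v\ge\ell$ and put $S=\max\{S_0,\|v\|\}$.

\emph{Step 1: the first call.} Apply Lemma~\ref{lem:transfer} with $e=0$ and comparison point $w^c$. It gives $\|\hat w^1-w^1\|\le\eta S_0$ and
\begin{equation}\label{eq:s1}
\Gamma_g(\hat w^1,w^c)\le\beta\|w^c\|^2-\alpha\|\hat w^1\|^2+35\eta S^2.
\end{equation}

\emph{Step 2: the extragradient step.} Line 3 gives $w^c=\max\{\ell,-f/(2\rho)\}$, where $f$ is an $\eta$-evaluation of $g+Kw^1$. The two further roundings in Fact~\ref{fact:fp} are those of the constant $1/(2\rho)$ and of the multiplication by it. Hence $g+K\hat w^1=Df+e$ with $\|D-I\|\le\eta$ and $\|e\|\le2.01\eta S$. Multiply \eqref{eq:proj} by $D_{ii}>0$ and sum over $i$. This gives
\begin{align*}
\ip{g+K\hat w^1}{w^c-v}&\le2\rho\ip{Dw^c}{v-w^c}+\|e\|\,\|w^c-v\|\\
&\le\rho\big(\|v\|^2-\|v-w^c\|^2-\|w^c\|^2\big)+17\eta S^2.
\end{align*}
Adding \eqref{eq:s1} and using $\rho-\beta=\alpha$, we obtain
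\begin{equation}\label{eq:s2}
\Gamma_g(\hat w^1,v)\le\rho\big(\|v\|^2-\|v-w^c\|^2\big)-\alpha\big(\|\hat w^1\|^2+\|w^c\|^2\big)+52\eta S^2.
\end{equation}

\emph{Step 3: the second call.} Its inputs are an $\eta$-evaluation of $g+Kw^c$ and an $\eta$-relaxation of $\ell-w^c\le0$. Apply Lemma~\ref{lem:transfer} with $\|e\|\le\eta S$ and comparison point $v-w^c$, whose norm is at most $2S$. It gives $\|\hat w^2-w^2\|\le\eta S_0$ and
\begin{equation}\label{eq:s3}
\Gamma_g(w^c+\hat w^2,v)=\Gamma_{g+Kw^c}(\hat w^2,v-w^c)\le\beta\|v-w^c\|^2-\alpha\|\hat w^2\|^2+143\eta S^2.
\end{equation}
Since $K$ is monotone, $\Gamma_g$ is convex in its first argument. Averaging \eqref{eq:s2} and \eqref{eq:s3}, and using $\beta\le\rho$, we find that
\begin{equation}\label{eq:avg}
\Gamma_g(\hat w,v)\le\frac\rho2\|v\|^2-\frac\alpha2\Sigma+98\eta\max\{S_0,\|v\|\}^2\qquad\text{for every }v\ge\ell.
\end{equation}

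\emph{Step 4: the computed average.} Let $w$ be the output. Because $w^1\le\hat w^1$, $w^2\le\hat w^2$ and line 5 rounds down,
\[
\ell\le w\le\hat w,\qquad\|w-\hat w\|\le\eta S_0+\eta\big(\|w^1\|+\|w^c\|+\|w^2\|\big)\le5\eta S_0.
\]
The point $v'=v+\hat w-w$ thus satisfies $v'\ge\ell$ and $\hat w-v'=w-v$. Applying \eqref{eq:avg} at $v'$ gives
\begin{align*}
\Gamma_g(w,v)&=\Gamma_g(\hat w,v')+\ip{K(w-\hat w)}{w-v}\\
&\le\frac\rho2\big(\|v\|+5\eta S\big)^2-\frac\alpha2\Sigma+98\eta(1.05S)^2+13\eta S^2\\
&\le\frac\rho2\|v\|^2-\frac\alpha2\Sigma+140\eta S^2.
\end{align*}
Now $S^2\le\|v\|^2+\Sigma$ and $140\eta\le0.035\alpha$. Moreover $\|w\|\le(\sqrt3/2+5\eta)\sqrt\Sigma$, so $\|w\|^2\le0.76\,\Sigma$. Consequently
\[
\Gamma_g(w,v)\le\Big(\frac\beta2+\alpha\Big)\|v\|^2-0.465\,\alpha\Sigma\le\beta_j\|v\|^2-\frac35\alpha\|w\|^2\le\beta_j\|v\|^2-\alpha_j\|w\|^2.\qedhere
\]
\end{proof}

\section{Optimality of the Number of Accurate Products}\label{sec:lower}

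Consider a deterministic method that is given $b$, $c$, the extreme singular values of $A$, $\|q\|$, and an upper bound $\bar\N$ on $\N$. It learns about $A$ through products with $A$ and $A^\top$. A \emph{coarse} product may be answered by any vector of accuracy $\eta$, and a \emph{fine} product is exact. Coarse products and all other computations are free.

\begin{theorem}\label{thm:lower}
Let $\eta\in(0,1]$, $\eta\bar\N\ge432$ and $\eps\in(0,1/3)$. Suppose that, on every instance with $\N\le\bar\N$, the method uses at most $t$ fine products and returns $x$ with $\dist(x,\X)\le\eps\dist(0,\X)$. Then
\[
t\ge\frac{\eta\bar\N}{432}\ln\frac1{3\eps}-1.
\]
\end{theorem}

On the instances in the proof, $\sqrt\tau R=O(\dist(0,\X))$, so Theorem~\ref{thm:main} meets this accuracy criterion after a constant change in $\eps$. The lower bound thus matches \eqref{eq:one} up to an absolute constant.

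\begin{proof}
\emph{The instances.} Put $r=1-216/(\eta\bar\N)\in[1/2,1)$ and $k=2t+2$. Let $v_1,\dots,v_k$ be orthonormal vectors in $\R^{3t+3}$. The vector $v_1$ is fixed, and the others are chosen below. Define
\[
M=\frac\eta2\Big(I-r\sum_{i<k}v_{i+1}v_i^\top\Big),\qquad
G=\frac12\begin{pmatrix}I+M&I-M\\I-M&I+M\end{pmatrix}.
\]
The singular values of $M$ do not depend on the $v_i$ and lie in $[\eta(1-r)/2,\eta]$. The matrix $G$ is orthogonally similar to $\operatorname{diag}(I,M)$. Let $\varphi$ be the unit vector in the direction of $\sum_{i\le k}r^{i-1}v_i$, and put $\xi=(\varphi,-\varphi)/\sqrt2$. Then $M\varphi$ is a fixed multiple of $v_1$, so $G\xi$ does not depend on $v_2,\dots,v_k$. The LP, in the variables $x=(x',x'',\chi_1,\chi_2)\ge0$, is
\[
\min\ \chi_1-\chi_2\quad\text{s.t.}\quad G(x'-x'')=G\xi,\quad\chi_1+\chi_2=1.
\]

\emph{Their condition measures.} We have $Ac=0$, $\|A\|=\|c\|=\sqrt2$, and $\kappa\le2/(\eta(1-r))=\bar\N/108$. The vector $q=(\xi/2,-\xi/2,1/2,1/2)$ has norm $1$.

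A feasible $x$ is optimal exactly when $\chi_1=0$. Its distances to $\X$ and to $V_p\cap H^\star_p$ are both $\sqrt2\chi_1$. So $\mu_p=1$, and $\dist(0,\X)=\sqrt2$. The feasible dual slacks are $(0,0,2+\psi,\psi)$ with $\psi\ge0$, and their objective error is $\psi$. So $\mu_d=1/\sqrt2$ and $\dist(c,\Sl)=\sqrt2$.

Each of $V_p$ and $V_d$ is a product of lines in disjoint coordinate planes. Each line has direction $(1,\pm1)$ and meets the nonnegative quadrant. A point of such a line whose smallest coordinate is $-a<0$ is within $\sqrt2a$ of a nonnegative point of the line. Hence $\theta_p^\star,\theta_d^\star\le\sqrt2$. Substituting in \eqref{eq:N} gives
\[
\N\le8.5(1+\sqrt2)(3\sqrt2+1)\kappa\le108\kappa\le\bar\N.
\]

\emph{The oracle.} Coarse products are answered with $M$ replaced by $0$. This changes $A$ by at most $\sqrt2\|M\|\le\eta\|A\|$ and reveals nothing about the $v_i$.

A fine product requires one product of $M$ or $M^\top$ with a vector, which we call $a_s$ for the $s$-th such product. When it is requested, choose $v_{s+1}$ orthogonal to $v_1,\dots,v_s$ and to $a_1,\dots,a_s$. All later $v_i$ will also be orthogonal to $a_s$. Hence $Ma_s$ and $M^\top a_s$ are determined by $v_1,\dots,v_{s+1}$, and the oracle can answer. These answers are always consistent with an instance of the above form, so the method stops after at most $t$ fine products.

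From its output, write $x'-x''=(\xi^1,\xi^2)$ and put $\hat\varphi=(\xi^1-\xi^2)/\sqrt2$. Choose the remaining $v_i$ orthogonal to all the $a_s$ and to $\hat\varphi$. This is possible because each $v_i$ is subject to at most $3t+2$ orthogonality conditions. Then $\hat\varphi$ is orthogonal to $v_i$ for $i\ge t+2$, and so
\[
2\dist(x,\X)^2\ge\|x'-x''-\xi\|^2\ge\|\hat\varphi-\varphi\|^2\ge\frac{r^{2(t+1)}}{1+r^{2(t+1)}}\ge\frac{r^{2(t+1)}}2.
\]
Since $\dist(0,\X)=\sqrt2$, we get $3\eps\ge r^{t+1}\ge\exp(-2(1-r)(t+1))$. Rearranging proves the theorem.
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:eb}]
First take $\tau=\bar\tau$ and $\sigma=\bar\sigma$, so that $\tau\sigma\lambda_{\max}^2=1/4$. We use the global error bound of Xiong and Freund \cite[Lemma~3.10]{xf}. Under our assumptions, it implies that for every $x\ge0$ and every $y$, the distance from $(x,y)$ to the optimal set, in the norm $(\|x\|^2/\tau+\|y\|^2/\sigma-2y^\top Ax)^{1/2}$, is at most
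\begin{equation}\label{eq:xf}
C\Big(3\theta_p^\star\|c\|\dist(x,V_p)+2\theta_d^\star\|q\|\,\|(c-A^\top y)^-\|+(c^\top x-b^\top y)^+\Big),
\end{equation}
where
\[
C=\frac{\sqrt2}{\sqrt\tau\,\mu_p\|c\|}+\frac{\sqrt2}{\sqrt\sigma\,\mu_d\|q\|\lambda_{\min}}.
\]
That norm is at least $\|z\|/\sqrt2$, because $2|y^\top Ax|\le\|z\|^2/2$.

Put $\nu=(\|c\|\|q\|/(2\kappa))^{1/2}$ and $\Theta=1/\mu_p+1/\mu_d$. Then $\sqrt\tau\|c\|=\sqrt\sigma\lambda_{\min}\|q\|=\nu$ and $C=\sqrt2\,\Theta/\nu$. Moreover,
\[
\dist(x,V_p)\le\frac{\|Ax-b\|}{\lambda_{\min}}\le\frac{\|q\|}{\nu}\|V(z)\|,\qquad
\|(c-A^\top y)^-\|\le\frac{\|c\|}{\nu}\|V(z)\|.
\]
For $s^\star\in\Sl$, the least-norm solution of $A^\top y=c-s^\star$ is dual optimal, so
\[
R\le\frac{\dist(0,\X)}{\sqrt\tau}+\frac{\dist(c,\Sl)}{\sqrt\sigma\lambda_{\min}}
=\frac{\|c\|\|q\|}{\nu}\left(\frac{\dist(0,\X)}{\|q\|}+\frac{\dist(c,\Sl)}{\|c\|}\right).
\]
Since $C\|c\|\|q\|/\nu=2\sqrt2\,\kappa\Theta$, substituting these bounds in \eqref{eq:xf} gives \eqref{eq:eb} with $\Lambda=(12/8.5)\N\le1.5\N$.

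Rounding $\sqrt\tau$ and $\sqrt\sigma$ down to powers of two at most doubles $\dist(z,\Z^\star)$ and $R$. It at most halves $\|V(z)\|$, and leaves the duality gap unchanged. So $\Lambda=6\N$ is valid.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:fp}]
The standard bound for inner products \cite[Chapter~3]{higham}, with one extra rounding for the entries of $K$, gives $|\fl(Kw)-Kw|\le2(\Delta+1)u\,|K|\,|w|$. Each row and column of $K$ has $\ell_1$-norm at most $\sqrt\Delta$, so $\|\,|K|\,\|\le\sqrt\Delta$. Hence $e=Kw-\fl(Kw)$ has norm at most $\omega u\|w\|\le\eta\|w\|$.

The addition of $g$ and two further roundings multiply each component of $g+\fl(Kw)$ by three factors $1+\theta$ with $|\theta|\le u$. The reciprocal of their product is within $3u/(1-3u)\le4u\le\eta$ of $1$. This proves the first claim.

The second follows from $(1+u)^2\le1+\eta$. For the third, two additions rounded down give a result no larger than the exact sum, with componentwise error at most $(2u+u^2)(|a|+|a'|+|a''|)$.
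\end{proof}

\end{document}
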